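\documentclass[prb,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Disorder-induced S--P splitting in the entire Rydberg series of the 3D exciton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
White-noise disorder lifts the accidental degeneracy of the exciton levels. We study this effect to first order in the variance of the disorder, keeping all discrete and continuum intermediate states. When the scattered carrier is the light one, we find the shift of the $n$S level and the $n$S--$n$P splitting in closed form for every $n$. The P level is always the lower one. At large $n$ the shift behaves as $\ln^2n/n^2$, so it does not reduce to a change of the Bohr energy, and the splitting behaves as $\ln n/n^4$. The first correction to the splitting in the mass ratio is also found for every $n$. It falls off as $n^{-3}$. When the scattered carrier is the heavy one, the order of the 2S and 2P levels is reversed, and their splitting is smaller than the width of the 2P line.
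\end{abstract}

\maketitle

\section{Introduction}

The hydrogen-like absorption series of Cu$_2$O has been known since 1952\cite{Gross} and has been followed up to $n=25$.\cite{Giant} Such large excitons are sensitive to imperfections of the crystal. Recent theory has dealt mostly with charged defects.\cite{Kruger,Tiwari} Short-range disorder was studied earlier in connection with mixed crystals, where it broadens and shifts the exciton ground state.\cite{Baranovskii,Kanehisa,review}

Putnam and Raikh\cite{PR} pointed out that short-range disorder also splits the S and P levels, in analogy with the Lamb shift. They calculated the shifts of the S and P levels with $n\le3$, and obtained a shift proportional to $1/n^2$ for high S levels. In their calculation the exciton stays in the same internal state after scattering. The only exception is the 2S$\leftrightarrow$2P process, which they considered separately.

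However, a fluctuation of the size of the orbit can transfer the exciton to any of the $n^2$ states of its shell, to other shells, and to the continuum. All these processes are of the same order in the disorder. What is the splitting when all of them are kept? We answer this question within the model of Ref.~\onlinecite{PR}. For a heavy hole, the answer for arbitrary $n$ is given by Eqs.~(\ref{DS}), (\ref{main}), and (\ref{DF}). Its leading term confirms the 2S--2P splitting of Ref.~\onlinecite{PR}, but changes the 3S--3P splitting and the large-$n$ law. We also show that the order of the levels depends on the mass ratio.

\section{Self-energy and broadening}

The random potential acts on the electron and has the correlator $\langle V({\bf r})V({\bf r}')\rangle=\gamma\delta({\bf r}-{\bf r}')$. The bands are parabolic. Except in final results, we set $\hbar$, the reduced mass, and the Bohr radius $a$ equal to one. With $\sigma=m_e/m_h$, the masses are $m_e=1+\sigma$, $m_h=m_e/\sigma$, and $M=m_e+m_h$. The Hamiltonian is
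\begin{equation}
\hat H=-\frac{\nabla_c^2}{2M}+\hat H_0+V\Big({\bf R}_c+\frac{m_h}{M}{\bf r}\Big),\qquad \hat H_0=\frac{\hat p^2}{2}-\frac1r ,
\end{equation}
where ${\bf R}_c$ is the center of mass.

Consider an exciton at rest in the state $\psi=\psi_{nlm}$ with energy $E_n=-1/2n^2$. By its shift and half-width we mean ${\rm Re}\,\Sigma_{nl}$ and $\Gamma_{nl}=-{\rm Im}\,\Sigma_{nl}$, where $\Sigma_{nl}$ is the self-energy of first order in $\gamma$ at the energy $E_n$. By isotropy it is diagonal in $l,m$ and independent of $m$. An average over $m$ is implied below. Writing the transferred momentum as $M{\bf k}/m_h$, we have
\begin{equation}
\label{Born}
\Sigma_{nl}=-\gamma m_e^3\int\frac{d{\bf k}}{(2\pi)^3}\Big[\langle\psi|e^{-i{\bf kr}}\hat G_ke^{i{\bf kr}}|\psi\rangle-\frac{2}{m_ek^2}\Big],\qquad
\hat G_k=\frac{1}{\hat H_0-E_n+\sigma k^2/2-i0}.
\end{equation}
We have subtracted the divergent shift of the band edge, which is common to all levels. This is the counterpart of Bethe's subtraction.\cite{Bethe}

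Direct ${\bf k}$ along $z$ and note that
\begin{equation}
\label{boost}
(\hat H_0-E_n-k^2/2)\,e^{ikz}\psi=k\,e^{ikz}\hat p_z\psi .
\end{equation}
We apply the identity $(A+\delta)^{-1}=A^{-1}-\delta A^{-2}+\delta^2A^{-2}(A+\delta)^{-1}$, where $A=m_ek^2/2$ and $\delta$ is the operator in parentheses in Eq.~(\ref{boost}). The first term cancels the subtraction, and the second averages to zero. Thus
\begin{equation}
\label{exact}
\Sigma_{nl}=-\frac{2\gamma m_e}{\pi^2}\int_0^\infty dk\,\langle\hat p_z\psi|e^{-ikz}\hat G_ke^{ikz}|\hat p_z\psi\rangle .
\end{equation}

Let $\hat\Pi_N$ be the projector on the shell $N$, and let $w_N(k)=\|\hat\Pi_Ne^{ikz}\psi\|^2$. Equation (\ref{boost}) gives $\hat\Pi_ne^{ikz}\hat p_z\psi=-(k/2)\hat\Pi_ne^{ikz}\psi$. Separating the shell $n$, we obtain, for any mass ratio,
\begin{equation}
\label{split}
\Sigma_{nl}=-\frac{\gamma}{\pi^2\hbar^2a}\Big[m_hD_{nl}+m_eF_{nl}(\sigma)\Big],\qquad D_{nl}=\int_0^\infty w_n(k)\,dk .
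\end{equation}
Here $F_{nl}$ is twice the integral in Eq.~(\ref{exact}) with $\hat G_k$ replaced by $(1-\hat\Pi_n)\hat G_k$.

The imaginary part comes from real transitions to lower branches, as in the theory of phonon broadening.\cite{Toyozawa} The poles of Eq.~(\ref{Born}) yield
\begin{equation}
\label{width}
\Gamma_{nl}=\frac{\gamma M^2}{2\pi\hbar^2m_ha}\sum_{N<n}k_Nw_N(k_N),\qquad k_N^2=\frac{N^{-2}-n^{-2}}{\sigma}.
\end{equation}
For the 2S and 2P states, $w_1$ equals $32k^4(k^2+9/4)^{-6}$ and $24k^2(k^2+9/4)^{-6}$, respectively. Hence
\begin{equation}
\label{width2}
\Gamma_{2S}=\frac{2^{11}\sqrt3}{81\pi}\,\frac{\gamma M^2}{\hbar^2m_ha}\,\frac{\sigma^{7/2}}{(1+3\sigma)^6},\qquad \Gamma_{2P}=\sigma\Gamma_{2S}.
\end{equation}

The width of an excited level is therefore of the same order in $\gamma$ as its shift. The parameter that separates them is $\sigma$. Indeed, form factors between bound states are rational functions of $k$ that decay at least as $k^{-4}$. Therefore $\Gamma_{nl}=O(\gamma m_h\sigma^{7/2})$ at small $\sigma$.

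\section{Shift for a heavy hole}

We first check that $F_{nl}(\sigma)$ has a finite limit at $\sigma\to0$. Since $\hat p^2/4-1/r\ge-1$, the part of $\hat G_k$ belonging to the states above $E_n$ is bounded by a constant times $(\hat H_0+2)^{-1}\le(1+\hat p^2/4)^{-1}$. After the boost $p_z\to p_z+k$, the integral of this bound over $k$ is finite, uniformly in ${\bf p}$. Dominated convergence then applies. Each of the finitely many lower states contributes the integral of an even rational function, of order $k^{-6}$, divided by $E_N-E_n+\sigma k^2/2-i0$. Evaluation by residues shows that it tends to its value at $\sigma=0$.

Thus $D_{nl}$ determines the shift with relative accuracy $O(\sigma)$. It is normalized as in Ref.~\onlinecite{PR}, but includes the whole shell.

Let $\ell_j(x)=e^{-x/2}L_j(x)$ be the orthonormal Laguerre functions. The projector on a shell is known:\cite{Blinder,Chibisov}
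\begin{equation}
\label{proj}
\Pi_n({\bf r},{\bf r}')=\frac{C_n(s,R)}{\pi n^4},\qquad
C_N(s,R)=\sum_{j<N}\ell_j\Big(\frac{s+R}2\Big)\ell_j\Big(\frac{s-R}2\Big).
\end{equation}
Here $s=r+r'$ and $R=|{\bf r}-{\bf r}'|$ are measured in units of $na/2$. We use these units in all radial integrals. Let $f_l$ be $r$ times the radial function, normalized by $\int f_l^2dr=2$. The integral of $\sin kR/kR$ over $k$ turns $D_{nl}$ into the Coulomb exchange integral of $\psi$ with its own shell:
\begin{equation}
\label{Q}
D_{nl}=\frac{\pi Q_{nl}}{2n^2},\qquad
Q_{nl}=\frac14\iint dr\,dr'f_l(r)f_l(r')K_l,\qquad
K_l=\int_{|t|}^sdR\,C_n(s,R)P_l(\cos\theta),
\end{equation}
where $t=r-r'$ and $\theta$ is the angle between ${\bf r}$ and ${\bf r}'$.

We now collect the relations needed to evaluate Eq.~(\ref{Q}). The S function $f\equiv f_0$ satisfies
\begin{equation}
f=\ell_{n-1}-\ell_n,\quad 2f'=\ell_{n-1}+\ell_n,\quad f''=\Big(\frac14-\frac nx\Big)f,\quad \chi\equiv\frac fx=\frac1n\sum_{j<n}\ell_j .
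\end{equation}
Put $g(s,t)=f(r)f(r')$, $h(s,t)=\chi(r)\chi(r')$, and $C=C_n(s,t)$. The Christoffel--Darboux formula reads $tC=n[f(r)f'(r')-f'(r)f(r')]$. Together with the equation for $f''$, it gives
\begin{equation}
\label{der}
tC=-2n\,\partial_tg,\qquad \partial_sC=-\frac{n^2}2h,\qquad \partial_s\partial_tg=\frac n4\,th .
\end{equation}

The results will be expressed through the integrals
\begin{equation}
c_n=\int_0^\infty\ell_n^4\,dx,\qquad d_n=\int_0^\infty\ell_{n-1}^2\ell_n^2\,dx,\qquad e_n=\int_0^\infty\ell_{n-1}\ell_n^2\ell_{n+1}\,dx .
\end{equation}
Howell's formula,\cite{Howell}
\begin{equation}
\label{Howell}
\ell_n^2(x)=\sum_{k=0}^nb_kb_{n-k}\,\ell_{2k}(2x),\qquad b_k=\frac{\Gamma(k+1/2)}{\sqrt\pi\,\Gamma(k+1)}=\frac1{4^k}\binom{2k}{k},
\end{equation}
shows that
\begin{equation}
\label{cn}
c_n=\frac12\sum_{k=0}^nb_k^2b_{n-k}^2,\qquad c_0,c_1,\ldots=\frac12,\ \frac14,\ \frac{11}{64},\ \frac{17}{128},\ \frac{1787}{16384},\ldots
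\end{equation}

To reduce the other integrals to $c_n$, let $\delta_n^\pm=\int\ell_n^3\ell_{n\pm1}-c_n/2$. From $\int(x\ell_n^4)'=0$ and
\begin{equation}
\label{dil}
2x\ell_n'=(n+1)\ell_{n+1}-\ell_n-n\ell_{n-1}
\end{equation}
we get $(n+1)\delta_n^+=n\delta_n^-$. From $\int f^3f'=0$ we get $\delta_n^-=\delta_{n-1}^+$. Since $\delta_0^+=0$, all $\delta_n^\pm$ vanish.

Next we integrate the derivatives of $x\ell_{n-1}^2\ell_n^2$, $x\ell_{n-1}\ell_n^3$, and $x\ell_n^3\ell_{n+1}$. We use $x\ell_n'=(n-x/2)\ell_n-n\ell_{n-1}$, $x\ell_{n-1}'=n\ell_n-(n-x/2)\ell_{n-1}$, and the three-term Laguerre recurrence. Altogether,
\begin{equation}
\label{quartic}
\int\ell_n^3\ell_{n\pm1}=\frac{c_n}2,\quad d_n=n(c_{n-1}-c_n),\quad
(n+1)e_n=n(2d_n-c_n),\quad ne_n=(n+1)(2d_{n+1}-c_n).
\end{equation}

\section{S-states with arbitrary $n$}

Introduce
\[
z=\frac{\lambda-1/2}{\lambda+1/2},\qquad X=\frac1{\lambda^2-1/4}=z-2+\frac1z ,
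\]
and let $\oint$ denote integration with $d\lambda/2\pi i$ over a small circle around $\lambda=1/2$. The Laplace transform of $\ell_j$ is $z^j(1-z)$, and the Laguerre generating function gives
\begin{equation}
\label{contour}
n\chi=\oint z^{-n}e^{-\lambda x},\qquad f=-\oint z^{-n}Xe^{-\lambda x},\qquad
\ell_n=\oint\frac{z^{-n-1}e^{-\lambda x}}{\lambda+1/2}.
\end{equation}

In Eq.~(\ref{Q}) we substitute $y=(s-R)/2$, $r=y+\xi_2$, $r'=y+\xi_3$. We also write $C_n$ as an integral of $h$, using the second relation (\ref{der}). The result is
\begin{equation}
Q_{nS}=\frac{n^2}2\int_{y,\xi_i>0}\chi(y+\xi_1)f(y+\xi_2)f(y+\xi_3)\chi(y+\xi_1+\xi_2+\xi_3)
=\frac12\oint\frac{Z^{-n}X_2X_3}{\Lambda\,\Omega}.
\end{equation}
The last integral is fourfold, with $Z=z_1z_2z_3z_4$, $\Lambda=\sum_i\lambda_i$, and $\Omega=\prod_{i\le3}(\lambda_i+\lambda_4)$.

The integral simplifies when we take its difference in $n$, because
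\begin{equation}
(1-Z)\prod_{i=1}^4(\lambda_i+1/2)=\Omega-\Lambda/X_4 .
\end{equation}
The term $\Lambda/X_4$ does not contribute to $Q_{n+1,S}-Q_{nS}$. Integration over $\lambda_1,\lambda_2,\lambda_3$ in this term produces the Laplace transforms of $\ell_n$ and, twice, of $\ell_{n+1}-2\ell_n+\ell_{n-1}$. Their product has a zero of order $3n-2$ at $\lambda_4=1/2$, while the remaining pole is of order $n$. In the other term $\Omega$ cancels, and $1/\Lambda$ represents a single integral over $y$. With the help of Eq.~(\ref{quartic}),
\begin{equation}
Q_{n+1,S}-Q_{nS}=\frac12\int\ell_n^2(\ell_{n+1}-2\ell_n+\ell_{n-1})^2dy=\frac{d_n+d_{n+1}}2+e_n .
\end{equation}
The last two relations (\ref{quartic}) imply $e_n=c_n+2nd_n-2(n+1)d_{n+1}$. Summing from the elementary value $Q_{1S}=5/8$, we arrive at
\begin{equation}
\label{DS}
D_{nS}=\frac{\pi}{2n^2}\Big[\frac12+2\sum_{j<n}c_j-\frac n2(c_{n-1}+c_n)-2n^2(c_{n-1}-c_n)\Big].
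\end{equation}

By Eq.~(\ref{cn}), the series $\sum c_nx^n$ is $2/\pi^2$ times the square of the complete elliptic integral of parameter $x$. Near $x=1$ it equals $\ln^2[16/(1-x)]/2\pi^2$, up to terms of order $(1-x)\ln^2(1-x)$. Singularity analysis\cite{FO} then gives, up to terms that vanish as $n\to\infty$,
\begin{equation}
\label{as}
nc_n=\frac{{\cal L}}{\pi^2},\qquad nd_n=\frac{{\cal L}-1}{\pi^2},\qquad \sum_{j<n}c_j=\frac{{\cal L}^2}{2\pi^2}-\frac1{12},
\end{equation}
where ${\cal L}=\ln(16n)+\gamma_E$ and $\gamma_E$ is Euler's constant. Consequently,
\begin{equation}
\label{DSas}
D_{nS}=\frac{({\cal L}-1)({\cal L}-2)+\pi^2/3+o(1)}{2\pi n^2}.
\end{equation}
This replaces the law $1.86/n^2$ of Ref.~\onlinecite{PR}. Since $n^2D_{nS}$ grows without bound, the shift cannot be absorbed into the Bohr energy.

\section{P-states with arbitrary $n$}

From now on $n\ge2$, and $\Delta$ denotes the value for $n$P minus the value for $n$S. We calculate $\Delta Q_n$ directly from the ladder relations\cite{Infeld}
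\begin{equation}
\label{ladder}
\alpha f_1=-f'+Wf,\qquad \alpha f=f_1'+Wf_1,\qquad W=\frac1r-\frac n2,\qquad 4\alpha^2=n^2-1 .
\end{equation}
Insert the first relation for $f_1(r')$ in $Q_{nP}$ and the second for $f(r)$ in $Q_{nS}$. Integration by parts gives
\[
4\alpha\,\Delta Q_n=\iint dr\,dr'f_1(r)f(r')\Big\{[\partial_{r'}+W(r')]K_1+[\partial_r-W(r)]K_0\Big\}.
\]
The derivatives of the integration limits cancel between $K_1$ and $K_0$. The terms $1/r$ and $1/r'$ drop out because $\partial_{r'}(r'\cos\theta)=r'/r$ at fixed $R$. The braces therefore equal
\[
\int_{|t|}^sdR\Big[(1+\cos\theta)\partial_s+\frac n2(1-\cos\theta)\Big]C(s,R)
=\frac1{rr'}\int_{|t|}^sdR\Big[\frac n4(R^2-t^2)C(s,R)-n^2g(s,R)\Big].
\]

Introduce the notation
\[
\hat\partial=\partial_s+\frac n2,\qquad
B(\Phi,\Psi)=\int_0^\infty\!ds\int_0^s\!dR\,\Phi(s,R)\int_0^R\!dt\,\Psi(s,t),\qquad
I(\Phi)=\int_0^\infty\!ds\int_0^s\!dt\,\Phi(s,t).
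\]
The part of $\alpha f_1(r)f(r')/rr'$ symmetric in $r,r'$ is $-\hat\partial h$. Thus
\begin{equation}
\label{three}
(n^2-1)\Delta Q_n=n^2B(g,\hat\partial h)-\frac n4B(R^2C,\hat\partial h)+\frac n4B(C,t^2\hat\partial h).
\end{equation}

Further integrations by parts will produce convolutions, such as $\int_0^sg\,dt=f*f$. Multiplication of Laplace transforms gives
\begin{gather*}
f*f=\ell_{2n-2}-3\ell_{2n-1}+3\ell_{2n}-\ell_{2n+1},\qquad
2(f*f)'=\ell_{2n-2}-\ell_{2n-1}-\ell_{2n}+\ell_{2n+1},\\
n^2\chi*\chi=\sum_{j<n}(\ell_j-\ell_{j+n}).
\end{gather*}
By orthogonality, for $n\ge2$,
\begin{equation}
\label{zero}
\int\chi\,(f*f)=\int\chi\,(f*f)'=\int(\chi*\chi)(f*f)'=0 .
\end{equation}

The first relation (\ref{der}) and $g(s,s)=0$ turn the second term of Eq.~(\ref{three}) into
\[
B(R^2C,\hat\partial h)=2n\big[B(g,\hat\partial h)+I(tg\hat\partial h)\big].
\]
In the third term we write $t^2\hat\partial h=\partial_sU$, where $U=(4/n)\,t\,\partial_t\hat\partial g$, and integrate by parts in $s$. At $t=s$ we have $C=n\chi(s)$ and $\hat\partial g=f(s)/2$. The boundary term is therefore $-4\int\chi\,[sf/2-\hat\partial(f*f)]\,ds=-4$, and
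\[
B(C,t^2\hat\partial h)=\frac{n^2}2B(h,U)-4=2n\big[I(th\hat\partial g)-B(h,\hat\partial g)\big]-4 .
\]
Now $B(g,\partial_sh)-B(h,\partial_sg)=-\int(\chi*\chi)(f*f)'=0$, and $h\hat\partial g-g\hat\partial h=sh^2/2$. Equation (\ref{three}) becomes
\begin{equation}
\label{two}
(n^2-1)\Delta Q_n=\frac{n^3}4\big[B(g,h)-B(h,g)\big]+\frac{n^2}4I(sth^2)-n .
\end{equation}

To evaluate $I(sth^2)$, let $\rho_N(x)=\sum_{j<N}\ell_j^2(x)$. By Eq.~(\ref{der}), $\rho_n=n^2\int_x^\infty\chi^2=n(f'^2-ff'')$, and $\rho_n(0)=n$. Hence
\begin{align}
\label{part1}
\frac{n^2}4I(sth^2)-n&=\frac{n^2}2\iint_{r>r'}\big[f^2(r)\chi^2(r')-\chi^2(r)f^2(r')\big]-n\nonumber\\
&=-\int f^2\rho_n=-4n\int f^2f'^2=-n(c_{n-1}+c_n-2d_n).
\end{align}

For the first term of Eq.~(\ref{two}) we use the variables $y,\xi_2,\xi_3$ and Eq.~(\ref{contour}):
\[
n^2\big[B(g,h)-B(h,g)\big]=2\oint Z^{-n}\,\frac{X_1X_4-X_2X_3}{\Lambda\,\Omega'},\qquad \Omega'=(\lambda_2+\lambda_4)(\lambda_3+\lambda_4).
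\]
Direct expansion verifies the identity
\[
\frac1{X_2X_3}-\frac1{X_1X_4}=\Omega'\Big(\lambda_2\lambda_3+\lambda_1\lambda_4+\frac12\Big)-\Lambda\Big(\Omega'\lambda_4+\frac{\lambda_1-\lambda_2-\lambda_3-\lambda_4}{X_4}\Big).
\]
In the part proportional to $\Lambda$, every term without the explicit factor $\lambda_1$ contains $\oint z_1^{-n}X_1=-f(0)=0$. The term with this factor is proportional to $\int\chi\,(f*f)=0$. In the remaining part $\Omega'$ cancels, leaving
\begin{equation}
\label{part2}
n^2\big[B(g,h)-B(h,g)\big]=\int f^2(4f'^2+f^2)=4d_n .
\end{equation}

Equations (\ref{two})--(\ref{part2}) give $(n^2-1)\Delta Q_n=Y_n$, where
\begin{equation}
\label{Y}
Y_n=3nd_n-n(c_{n-1}+c_n)=(3n-1)d_n-2nc_n .
\end{equation}
In other words,
\begin{equation}
\label{main}
\boxed{\;D_{nP}-D_{nS}=\frac{\pi}{2}\,\frac{(3n-1)c_{n-1}-(3n+1)c_n}{n(n^2-1)}\;}
\end{equation}
with $c_n$ given by Eq.~(\ref{cn}). This is the central result of the paper.

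To find its sign, eliminate $e_n$ from Eq.~(\ref{quartic}). This gives $(n+1)^2d_{n+1}=n^2d_n+(n+\frac12)c_n$. Since $Y_{n+1}=(3n+4)d_{n+1}-2(n+1)c_n$, it follows that
\begin{equation}
(3n-1)(n+1)^2Y_{n+1}=(3n+4)n^2Y_n+n(n+1)\big(n+\tfrac12\big)c_n .
\end{equation}
Equation (\ref{Y}) gives $Y_1=0$, so $Y_n>0$ for all $n\ge2$. In every shell, the P level lies below the S level when the hole is sufficiently heavy. By Eq.~(\ref{as}),
\begin{equation}
\label{mainas}
\Delta D_n=\frac{\ln(16n)+\gamma_E-3+o(1)}{2\pi n^4},\qquad n\to\infty .
\end{equation}

The first values are
\begin{center}
\begin{tabular}{c|cccc}
$n$&1&2&3&4\\ \hline
$D_{nS}/\pi$&\ $5/16$\ &\ $61/512$\ &\ $101/1536$\ &\ $11189/262144$\\
$\Delta D_n/\pi$&--&$1/256$&$1/1024$&$47/131072$
\end{tabular}
\end{center}
The case $n=2$ can be checked against the integrals of Ref.~\onlinecite{PR}. In units of $\pi/1024$, they give $77+45=122$ for 2S and $81+45=126$ for the 2P orbital directed along ${\bf k}$. The two transverse orbitals, not considered there, have the form factor $(1+k^2)^{-3}$, which also gives 126. This is why the splitting $\pi/256$ survives. For $n=3$, the diagonal terms listed in Ref.~\onlinecite{PR} give $\Delta D_3=-5\pi/6144$, whereas the complete shell gives $+6\pi/6144$.

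\section{Contribution of the other shells}

Since $\Delta D_n$ is small, the next term, $\Delta F_n\equiv\Delta F_n(0)$, matters in practice. Let $\hat G'=(1-\hat\Pi_n)(\hat H_0-E_n)^{-1}$ and ${\cal G}(k)=\langle\psi|e^{-ikz}\hat G'e^{ikz}|\psi\rangle$. By Eq.~(\ref{boost}), the matrix element in $F_{nl}(0)$ equals $k^2{\cal G}/4+w_n-1/2$. Therefore
\begin{equation}
\Delta F_n=2\Delta D_n+\pi^2\int\frac{d{\bf k}}{(2\pi)^3}\,\Delta{\cal G}(k).
\end{equation}

We use the Sturmian expansion of the Coulomb Green function.\cite{Schwinger} In the notation of Eq.~(\ref{proj}), but with lengths in units of $\nu a/2$, it reads
\begin{equation}
\Big(\hat H_0+\frac1{2\nu^2}\Big)^{-1}=\frac1{\pi\nu}\sum_{N\ge1}\frac{C_N(s,R)}{N-\nu}.
\end{equation}
Replacing $N-\nu$ by $N$ gives the free Green function. Its subtracted ${\bf k}$ integral does not depend on the state, so it drops out of $\Delta$. In the difference of the two series the terms with $N>n$ are positive, and the ${\bf k}$ integral can be taken term by term. It sets ${\bf r}'={\bf r}$.

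To obtain $\hat G'$, we subtract $2n^2\nu^2\hat\Pi_n/(n^2-\nu^2)$ and let $\nu\to n$. On the diagonal, the pole term leaves $(\frac52\rho_n+x\rho_n')/\pi n^2$. With $u=(f_1^2-f^2)/2$ and $T_N=\int u\rho_N\,dx$, we find
\begin{equation}
\label{F1}
\Delta F_n=2\Delta D_n+\frac\pi n\lim_{\nu\to n}\Big[\sum_NT_N\Big(\frac1{N-\nu}-\frac1N\Big)-\frac{T_n}{n-\nu}\Big]+\frac\pi{n^2}\Big[\frac52T_n+\int u\,x\rho_n'\,dx\Big].
\end{equation}

We expand all functions in $\tilde\ell_i=\ell_i(2x)$, for which $\int\tilde\ell_i^2dx=1/2$. Below $k$ is a summation index and $j=n-k$. Equations (\ref{Howell}) and (\ref{dil}) give
\begin{gather}
\rho_N=\sum_kb_k\,\beta(N-k)\,\tilde\ell_{2k},\qquad \beta(\mu)=2\mu b_\mu,\qquad
2ff'=\sum_k\frac{b_kb_j}{2j-1}\,\tilde\ell_{2k},\nonumber\\
-x\rho_n'=\frac{n^2f^2}x=\sum_kb_kb_j\big(j\tilde\ell_{2k}-k\tilde\ell_{2k-1}\big).\label{expand}
\end{gather}
Derivatives follow from $\tilde\ell_i'=-\tilde\ell_i-2\sum_{i'<i}\tilde\ell_{i'}$ and two telescoping sums,
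\[
\sum_{i=k}^n\frac{b_ib_{n-i}}{2(n-i)-1}=-\frac knb_kb_j,\qquad
\sum_{i=k+1}^n(n-2i)b_ib_{n-i}=-(2k+1)j\,b_kb_j .
\]
The coefficient of $\tilde\ell_{2k}$ is thus $b_kb_j[1/(4j-2)+k/n]$ in $(ff')'$, and $b_kb_j\,j(4k+1)$ in $(n^2f^2/x)'$. By Eq.~(\ref{ladder}), $(n^2-1)u=2(ff'-f^2/x+nf^2/2)'$. The coefficient of $\tilde\ell_{2k}$ in $u$ is therefore
\begin{equation}
\label{q}
u_k=\frac{2b_kb_jq_j}{n^2-1},\qquad q_j=\frac{n+1}{2(2j-1)}+\frac{n-j}n-\frac{j(4n-4j+1)}{n^2}.
\end{equation}
Note that $\sum_ku_k=0$, because $u(0)=0$ and $\int u=0$.

We can now evaluate Eq.~(\ref{F1}), with $T_N=\frac12\sum_ku_kb_k\beta(N-k)$. Since $\sum_{i\ge1}\beta(i)x^{i-1}=(1-x)^{-3/2}$, the sum over $N$ is a beta integral. Continued analytically in $\nu$, it equals
\[
\sum_N\beta(N-k)\Big(\frac1{N-\nu}-\frac1N\Big)=-\pi\beta(\nu-k)\cot\pi\nu+\frac2{b_k}.
\]
The last term drops out on summation over $k$. After removal of the pole, the first term tends to $-\beta'(j)=2b_j(j\eta_j-1)$, where
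\begin{equation}
\eta_j=-\frac{d\ln b_j}{dj}=2\ln2-\sum_{i=1}^j\frac1{i(2i-1)}.
\end{equation}

In the last integral of Eq.~(\ref{F1}) we integrate by parts and use Eq.~(\ref{expand}):
\[
(n^2-1)\int u\,x\rho_n'=2\int ff'\,(\partial_x-n)\frac{n^2f^2}x
=\frac12\sum_jb_j^2b_{n-j}^2\Big[\frac{(3n-1)j}{2j-1}-2j\Big]=\frac{Y_n}2 .
\]
Here we used $d_n=\sum_jb_j^2b_{n-j}^2\,j/(2j-1)$, which follows from Eq.~(\ref{Howell}). Collecting the terms, we obtain
\begin{equation}
\label{DF}
\Delta F_n=3\Delta D_n+\frac{2\pi}{n(n^2-1)}\sum_{j=0}^nb_j^2b_{n-j}^2\,q_j\Big(j\eta_j-1+\frac{5j}{2n}\Big).
\end{equation}
This finite sum accounts for all other shells and for the continuum. For the two lowest doublets, Eqs.~(\ref{split}), (\ref{main}), and (\ref{DF}) give
\begin{align}
E_{2S}-E_{2P}&=\frac{\gamma m_h}{256\pi\hbar^2a}\Big[1+(6+8\ln2)\,\sigma+o(\sigma)\Big],\label{n2}\\
E_{3S}-E_{3P}&=\frac{\gamma m_h}{1024\pi\hbar^2a}\Big[1+\Big(\frac{29}6+12\ln2\Big)\sigma+o(\sigma)\Big].
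\end{align}

At large $n$ we have $q_j=(n+1)/(4j-2)+O(1)$, uniformly in $j$, and $j\eta_j$ is bounded. The $O(1)$ part, the term $5j/2n$, and the range $j>n/2$ each contribute $O(c_n)\to0$ to the sum. In the rest, $nb_{n-j}^2\to1/\pi$, and dominated convergence gives
\begin{equation}
\label{Fas}
\lim_{n\to\infty}n^3\Delta F_n=\sum_{j\ge0}b_j^2\,\frac{j\eta_j-1}{2j-1}=\frac\pi4 .
\end{equation}
The last equality follows from
\[
\sum b_j^2\eta_j=\frac\pi2,\qquad \sum\frac{b_j^2}{2j-1}=-\frac2\pi,\qquad \sum\frac{b_j^2\eta_j}{2j-1}=-\sum\frac{b_j^2}{(2j-1)^2}=-\frac4\pi .
\]
The first sum is the logarithmic expansion of the complete elliptic integral,\cite{DLMF} taken at zero modulus. The others follow by summing the identity $(2j+1)b_j^2-(2j-1)b_{j-1}^2=-b_j^2/(2j-1)$ and its derivative in $j$, and from Gauss's value ${}_2F_1(-\frac12,-\frac12;1;1)=4/\pi$.

\section{2S and 2P-states for a heavy electron}

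Now let $\sigma\to\infty$, so that the disorder acts on the heavy particle. After the rescaling $k\to k/\sqrt\sigma$ in Eq.~(\ref{exact}), the factors $e^{\pm ikz}$ tend to one. For the states above $E_n$, the gap allows us to take this limit under the integral. The lower states give finitely many pole integrals with smooth bounded numerators. The term $m_hD_{nl}$ is smaller by a factor $\sigma^{-1/2}$. Integration over $k$ yields
\begin{equation}
\label{heavy}
\Sigma_{nl}=-\frac{\gamma\sqrt{m_em_h}}{2\pi\hbar^2a}\big[{\cal S}_{nl}+o(1)\big],\qquad {\cal S}_{nl}=\sum_i{\sf f}_i\sqrt{\epsilon_i-i0}.
\end{equation}
Here ${\sf f}_i$ are the oscillator strengths, and $\epsilon_i\ne0$ are the transition energies in units of the Bohr energy. The sum ${\cal S}_{nl}$ plays the role of the Bethe logarithm.

We bound it with the standard hydrogen sum rules.\cite{BS} For $p=-1,0,1,2$, the sums $\sum{\sf f}_i\epsilon_i^p$ equal $5,1,\frac13,\frac23$ for 2S, and $7,1,\frac13,0$ for 2P. The transitions to $n=3$ have $\epsilon=5/36$, with total strength $0.43487$ from 2S and $0.70937$ from 2P. They contribute $0.1621$ and $0.2644$ to ${\cal S}$. The transition 2P$\to$1S has $\epsilon=-3/4$ and ${\sf f}=-0.13873$, and contributes only to ${\rm Im}\,{\cal S}_{2P}$. All the remaining transitions have ${\sf f},\epsilon>0$. Their moments $Z_p=\sum{\sf f}\epsilon^p$ are
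\begin{center}
\begin{tabular}{c|cccc}
&$Z_{-1}$&$Z_0$&$Z_1$&$Z_2$\\ \hline
2S&\ 1.8690\ &\ 0.56513\ &\ 0.27294\ &\ 0.65828\\
2P&1.7075&0.42936&0.13076&--
\end{tabular}
\end{center}
The Cauchy--Schwarz and H\"older inequalities, applied to these transitions, give
\[
Z_{1/2}\le(Z_0Z_1)^{1/2},\qquad Z_{1/2}\ge\frac{Z_0^{3/2}}{Z_{-1}^{1/2}},\qquad
Z_{1/2}\ge\frac{\big[\sum{\sf f}\,(\epsilon+5/4)\big]^{3/2}}{\big[\sum{\sf f}\,(\epsilon+5/4)^3/\epsilon\big]^{1/2}} .
\]
The first and third give $0.3430<Z_{1/2}<0.3928$ for 2S. The first and second give $0.2152<Z_{1/2}<0.2370$ for 2P. Therefore
\begin{equation}
\label{bounds}
0.505<{\cal S}_{2S}<0.555,\qquad 0.479<{\rm Re}\,{\cal S}_{2P}<0.502,\qquad {\rm Im}\,{\cal S}_{2P}\approx0.120 .
\end{equation}

The 2S level now lies below 2P, opposite to Eq.~(\ref{n2}). Since Eq.~(\ref{exact}) is continuous in $\sigma$, the splitting passes through zero at some finite mass ratio. Equation (\ref{bounds}) also shows that, at large $\sigma$, the splitting is less than two thirds of the half-width of the 2P line, regardless of $\gamma$.

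\section{Concluding remarks}

\noindent(i) For a heavy hole, the splitting of the $n$-th doublet is
\[
E_{nS}-E_{nP}=\frac{\gamma}{\pi^2\hbar^2a}\big[m_h\Delta D_n+m_e\Delta F_n+o(m_e)\big],
\]
with $\Delta D_n$ and $\Delta F_n$ given by Eqs.~(\ref{main}) and (\ref{DF}). It exceeds the widths (\ref{width}) by at least a factor of order $\sigma^{-7/2}$. By Eq.~(\ref{Fas}), the second term has the $n^{-3}$ dependence of a quantum defect.

\vspace{2mm}

\noindent(ii) This expansion is derived for $\sigma\to0$ at fixed $n$, and we do not claim that it is uniform in $n$. Its two terms become comparable at $\sigma\approx0.1$ for $n=2$, and at $\sigma\sim\ln n/n$ for large $n$. In Cu$_2$O, where the masses are comparable, Eqs.~(\ref{exact})--(\ref{width2}) should be used instead. We have not found the splitting in closed form in that regime.

\vspace{2mm}

\noindent(iii) All results are of first order in $\gamma$. The inhomogeneous width\cite{Baranovskii,PR} is of order $\gamma^2$. A golden-rule estimate for the decay between the split branches of one shell gives a width of order $\gamma^{3/2}$. Both are small compared with the splitting for sufficiently weak disorder.

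\vspace{2mm}

\noindent(iv) A statistically independent potential acting on the hole adds a self-energy of the same form, with $m_e\leftrightarrow m_h$. For a heavy hole it is given by Eq.~(\ref{heavy}). At equal disorder strengths it changes the splitting by a relative amount $O(\sigma^{1/2})$, so the leading term (\ref{main}) is unaffected.

\vspace{2mm}

\noindent(v) By Eq.~(\ref{Q}), $2D_{nl}/\pi$ is the exchange integral, in atomic units, of a hydrogen orbital with all the orbitals of its shell. Such integrals enter the exchange energy of the Bohr atom, a test case in density-functional theory.\cite{Argaman} Equations (\ref{DS}) and (\ref{main}) give them for all S and P orbitals.

\end{document}
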